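\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\al}{\alpha}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\copr}{\varDelta}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fie}{\Bbbk}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\NA}{\mathfrak{B}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rsys}{\boldsymbol{\Delta}}
\newcommand{\ydH}{{}^H_H\mathcal{YD}}

\title[Root systems of Nichols algebras]{Root systems of Nichols algebras
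via slopes and skew derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Heckenberger and Schneider which
attaches a generalized root system to the Nichols algebra of a semisimple
Yetter-Drinfeld module. The tensor decomposition defining the roots is
deduced from the fundamental theorem on Hopf modules, and the reflections
from a single commutation relation. The root system exists without any
semisimplicity assumption on tensor powers.
\end{abstract}

\maketitle

\section*{Introduction}

The positive roots of a Kac-Moody algebra \cite{Kac90} are the degrees of the
PBW generators for its positive part. Lusztig's deformation $\mathbf f$ of
that positive part \cite{Lus93} is a Nichols algebra, and one may ask which
Nichols algebras have roots and reflections in a similar sense. For diagonal
braidings the answer was given in \cite{Hec06}, on the basis of Kharchenko's
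PBW theorem \cite{Kha99}.

Heckenberger and Schneider \cite{HS10} treated the direct sum $V$ of
finite-dimensional irreducible Yetter-Drinfeld modules $M_1,\dots,M_\theta$
over a Hopf algebra with bijective antipode. Their theorem has two parts.
First, if the tensor powers of $V$ are semisimple, then
\begin{equation}\label{eq:dec}
  \NA(V)\simeq \ot_{l\in L}\NA(W_l)
\end{equation}
as $\ndN_0^\theta$-graded Yetter-Drinfeld modules, for a unique family of
irreducible graded modules $W_l$ \cite[Thm.\,4.5]{HS10}. Second, if all
iterated reflections of $(M_1,\dots,M_\theta)$ exist, then they form a Cartan
scheme, and whenever \eqref{eq:dec} holds the degrees $\pm\deg W_l$ give a
root system of this type \cite[Thms.\,6.10, 6.11]{HS10}. We prove both parts
in Cor.~\ref{co:dec} and Thm.~\ref{th:main}. We also show that
\eqref{eq:dec} always holds on the level of composition factors, and that
this is enough to obtain the root system.

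The proof of \eqref{eq:dec} in \cite{HS10} combines the Lyndon word
factorization of Gra\~na and Heckenberger \cite{GH07} with two limit
constructions. The reflections are taken from \cite{AHS10}, where they are
built from algebras of quantum differential operators. Later proofs of the
reflection theorem \cite{HS13b}, \cite{BLS15}, \cite[Chs.\,12, 13]{HS20},
most recently \cite{Li26}, construct a braided equivalence between categories
of Yetter-Drinfeld modules over $\NA(M_i)$ and $\NA(M_i^*)$, and use that an
algebra of coinvariants is a Nichols algebra in such a category. For finite
Weyl groupoids, \eqref{eq:dec} can be derived from the reflections by means
of coideal subalgebras \cite{HS13a}, \cite[Ch.\,14]{HS20}; that method sees
only real roots.

None of these results is used here. Apart from the theorems of
Jordan-H\"older and Krull-Remak-Schmidt we need only the three textbook facts
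listed in Sect.~\ref{sec:prelims}. There are two main steps.

In Sect.~\ref{sec:slopes} we show that the character of a quotient of a
connected graded Hopf algebra $R$ divides that of $R$, and that the cofactor
is a product of characters of Hopf algebras. Since $R\ne\fie$ can be
degenerated so that it maps onto some $\NA(W)$ with $W$ irreducible, induction
on the dimension gives \eqref{eq:dec}. The factors are the semistable parts
for a slope function. Such factorizations of Harder-Narasimhan type are due to
Negu\c t for shuffle algebras \cite{Neg15} and to Baumann for ordinary
connected bialgebras \cite[Sect.\,2]{Bau24}. Prop.~\ref{pr:slopes} is a
braided form of Baumann's theorem, with Hopf modules in place of his convex
polygons.

In Sect.~\ref{sec:refl} we observe that the commutation relation between
$\ad_cM_i$ and the skew derivation belonging to $M_i$ keeps its form when the
two operators are transposed and exchanged. This yields an algebra map from
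the coinvariants into the reflected Nichols algebra. Recognizing the
reflected algebra by its skew derivations is the idea of \cite{Hec06} and
\cite{AHS10}, see also \cite[Ch.\,38]{Lus93}, and the exchange is what the
equivalence of \cite{HS13b} does on generators. The saving is that the
generators suffice: no Hopf pairing, no bosonization and no coproduct on the
coinvariants is needed. We do not recover the description of the reflected
coproduct in \cite{HS13b}, which plays no role for the root system.

\section{Preliminaries}\label{sec:prelims}

Let $H$ be a Hopf algebra with bijective antipode over a field $\fie$.
Objects, subobjects, morphisms, algebras and Hopf algebras are taken in the
category $\ydH$ of Yetter-Drinfeld modules, with braiding
$c_{X,Y}:X\ot Y\to Y\ot X$. We write $c^2$ for $c_{Y,X}c_{X,Y}$, $\mu$ for any
multiplication, and $A^+$ for the kernel of the counit of $A$. Gradings are
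decompositions into subobjects and do not affect the braiding.

A \emph{skew derivation} of an algebra $A$ is a morphism
$\partial:A\to A\ot X$, for some object $X$, such that
\begin{equation}\label{eq:Leibniz}
  \partial\mu=(\mu\ot\id)\big(\id\ot\partial
  +(\id\ot c_{X,A})(\partial\ot\id)\big).
\end{equation}
We use the following standard facts.

\begin{itemize}
\item[(F1)] \emph{Hopf modules} \cite{Tak99}, \cite[Ch.\,3]{HS20}.
Let $B$ be a Hopf algebra and $E$ a right $B$-comodule algebra with coaction
$\rho$. Assume that $B$ is a subalgebra of $E$ and $\rho|_B=\copr_B$. Let
$E^{\co B}=\{x\in E\,|\,\rho(x)=x\ot1\}$. Then
$\mu:E^{\co B}\ot B\to E$ is an isomorphism. The same holds with left and
right interchanged.

\item[(F2)] \emph{Duals} \cite[Sects.\,2.10, 8.9]{EGNO15}.
In a braided category a left dual is also a right dual. Thus for
finite-dimensional $U$ there are morphisms $\ev:U\ot U^*\to\fie$ and
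$\coev:\fie\to U^*\ot U$ satisfying the two zigzag identities,
$U^{**}\simeq U$, and $U^*$ is irreducible if $U$ is.

\item[(F3)] \emph{Nichols algebras} \cite[Sect.\,2]{AS02}.
The $\ndN_0$-graded Hopf algebra $\NA(V)$ is generated by its component $V$
of degree one, and $\NA$ is a functor. The skew derivation
$(\id\ot\pr_V)\copr$ and its left analogue $(\pr_V\ot\id)\copr$ have kernel
$\fie1$. If $A$ is an $\ndN_0$-graded Hopf algebra with $A(0)=\fie$ which is
generated by $A(1)$, then every epimorphism $A(1)\to V$ extends to an
epimorphism of Hopf algebras $A\to\NA(V)$.
\end{itemize}

Fix $\theta\in\ndN$, let $\Ib=\{1,\dots,\theta\}$, and let $(\al_i)_{i\in\Ib}$
be the standard basis of $\ndZ^\theta$. The \emph{height} $|\gamma|$ of
$\gamma\in\ndZ^\theta$ is the sum of its coordinates. In this paper a
\emph{connected} object is an $\ndN_0^\theta$-graded object $X$ with
$X_0=\fie$ and $\dim X_\gamma<\infty$ for all $\gamma$. A connected graded
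bialgebra has an antipode; we call it a connected Hopf algebra.

Let $G_0$ be the Grothendieck ring of the finite-dimensional objects. It is
commutative because of the braiding, and the classes of the irreducible
objects form a $\ndZ$-basis. The \emph{character} of a connected object $X$ is
\[
  \ch X=\sum_\gamma[X_\gamma]\,t^\gamma\in G_0[[t_1,\dots,t_\theta]].
\]
Clearly $\ch(X\ot Y)=\ch X\,\ch Y$.

\section{Slopes of braided Hopf algebras}\label{sec:slopes}

The goal of this section is Cor.~\ref{co:quot}, which compares a connected
Hopf algebra with its quotients.

\begin{propo}\label{pr:slopes}
Let $R$ be a connected Hopf algebra whose grading is refined to a Hopf
algebra grading $R=\oplus R_{\gamma,b}$ by $\ndN_0^\theta\times\ndN_0$. Then
there are connected Hopf algebras $B_\lambda$, $\lambda\in\mathbb Q_{\ge0}$,
such that $B_0=\oplus_\gamma R_{\gamma,0}$ and
$\ch R=\prod_\lambda\ch B_\lambda$. Up to any given height only finitely many
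$B_\lambda$ differ from $\fie$.
\end{propo}

\begin{proof}
For $\gamma\ne0$ call $b/|\gamma|$ the \emph{slope} of $R_{\gamma,b}$. Let
$R_{\ge\lambda}$, $R_{=\lambda}$ and $R_{>\lambda}$ be the sums of $\fie$ and
the components of slope $\ge\lambda$, $=\lambda$ and $>\lambda$,
respectively. They are subalgebras, and the graded projection
$p:R\to R_{=\lambda}$ is multiplicative on $R_{\ge\lambda}$. Put
\[
  E_\lambda=\copr^{-1}(R\ot R_{\ge\lambda}),\qquad
  E_{>\lambda}=\copr^{-1}(R\ot R_{>\lambda}),\qquad
  B_\lambda=E_\lambda\cap R_{=\lambda}.
\]
These are bigraded subalgebras. The counit axiom gives
$E_\lambda\subset R_{\ge\lambda}$ and $E_{>\lambda}\subset R_{>\lambda}$, and
coassociativity gives $\copr(E_\lambda)\subset R\ot E_\lambda$. Hence
\[
  \rho=(\id\ot p)\copr:E_\lambda\to R\ot B_\lambda
\]
is an algebra map. For degree reasons
\[
  (\id\ot p)\copr(R_{\ge\lambda})\subset R_{\ge\lambda}\ot R_{=\lambda},
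  \qquad (\id\ot p)\copr p=(p\ot p)\copr .
\]
By the first relation, $(\copr\ot\id)\rho$ maps $E_\lambda$ into
$R\ot R_{\ge\lambda}\ot B_\lambda$. Thus
$\rho(E_\lambda)\subset E_\lambda\ot B_\lambda$. By the second,
$\rho(B_\lambda)\subset B_\lambda\ot B_\lambda$ and
$(\id\ot\rho)\rho=(\rho\ot\id)\rho$. Further,
$(\id\ot\varepsilon)\rho=\id$ and $(\varepsilon\ot\id)\rho=p$.

So $B_\lambda$ is a connected Hopf algebra with coproduct $\rho$, and
$E_\lambda$ is a $B_\lambda$-comodule algebra. Its coinvariants are
$E_{>\lambda}$, and (F1) gives
\[
  E_\lambda\simeq E_{>\lambda}\ot B_\lambda .
\]

Let $0=\lambda_1<\dots<\lambda_r$ include the slopes of all nonzero
components of height at most $n$. In these heights $E_{\lambda_1}=R$,
$E_{>\lambda_k}=E_{\lambda_{k+1}}$, $E_{>\lambda_r}=\fie$, and
$B_\lambda=\fie$ for all other $\lambda$. This proves the product formula.
Finally $B_0=R_{=0}$, since $E_0=R$.
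\end{proof}

Let $J\subset R^+$ be a graded Hopf ideal of a connected Hopf algebra $R$.
Then $\copr(J^b)\subset\sum_aJ^a\ot J^{b-a}$, and $J^b$ vanishes in heights
below $b$. Therefore $\mathrm{gr}_JR=\oplus_{b\ge0}J^b/J^{b+1}$ is a Hopf
algebra graded by $\ndN_0^\theta\times\ndN_0$, and
$\ch\mathrm{gr}_JR=\ch R$. Applying Prop.~\ref{pr:slopes} to it we obtain the
following.

\begin{corol}\label{co:quot}
Let $R\to Q$ be a surjective graded morphism of connected Hopf algebras. Then
$\ch R=\ch Q\,\prod_{\lambda>0}\ch B_\lambda$ for connected Hopf algebras
$B_\lambda$, almost all of which equal $\fie$ up to any given height. \qed
\end{corol}

\section{Tensor factorizations of Nichols algebras}\label{sec:dec}

For a finite-dimensional irreducible object $C$ and
$0\ne\gamma\in\ndN_0^\theta$ let $b(C,\gamma)$ be the character of $\NA(C)$,
where $C$ is placed in degree $\gamma$. Thus $b(C,\gamma)$ is
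$1+[C]t^\gamma$ plus terms of degrees $2\gamma,3\gamma,\dots$.

\begin{lemma}\label{le:exp}
Every $F\in G_0[[t_1,\dots,t_\theta]]$ with constant term $1$ has a unique
expansion $F=\prod_{[C],\gamma}b(C,\gamma)^{m(C,\gamma)}$ with integers
$m(C,\gamma)$, almost all zero for each $\gamma$. The exponents with
$|\gamma|\le n$ depend only on the terms of $F$ of height at most $n$.
\end{lemma}

\begin{proof}
The coefficient of $t^\gamma$ in the product is $\sum_Cm(C,\gamma)[C]$ plus an
expression in the exponents of smaller height. Solve recursively.
\end{proof}

\begin{theor}\label{th:pos}
For any connected Hopf algebra $R$, all exponents of $\ch R$ are nonnegative.
\end{theor}

\begin{proof}
Fix $n$. We treat the exponents of height at most $n$ by induction on
$d(R)=\sum_{0<|\gamma|\le n}\dim R_\gamma$. If $d(R)=0$, they vanish.
Otherwise $R^+/(R^+)^2$ has an irreducible graded quotient $W$ of height at
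most $n$. The Hopf algebra $\mathrm{gr}_{R^+}R$ is generated by
$R^+/(R^+)^2$, so it maps onto $\NA(W)$ by (F3). By Cor.~\ref{co:quot},
\[
  \ch R=\ch\mathrm{gr}_{R^+}R=\ch\NA(W)\prod_{\lambda>0}\ch B_\lambda .
\]
Here $d(B_\lambda)\le d(R)-\dim W$ for all $\lambda$. Since exponents are
additive in products, the induction hypothesis gives the claim.
\end{proof}

A \emph{factorization} of $R$ is a family $(W_l)_{l\in L}$ of
finite-dimensional irreducible objects, placed in nonzero degrees in
$\ndN_0^\theta$ with finitely many in each degree, such that
$\ch R=\prod_l\ch\NA(W_l)$. We call it \emph{split} if
$R\simeq\ot_{l\in L}\NA(W_l)$ as graded objects. The tensor product is the
direct limit of the finite ones with respect to a total order on $L$. Each of
its components involves only finitely many factors, and these can be permuted
by the braiding. So the order is irrelevant.

\begin{corol}\label{co:dec}
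Let $V=V_1\oplus\dots\oplus V_\theta$, where $V_i$ is finite-dimensional and
irreducible of degree $\al_i$. Then $\NA(V)$ has a factorization
$(W_l)_{l\in L}$, unique up to reindexing and graded isomorphisms of the
$W_l$. If all tensor powers of $V$ are semisimple, then it is split.
\end{corol}

\begin{proof}
Existence and uniqueness are Thm.~\ref{th:pos} and Lemma~\ref{le:exp}. Assume
that the tensor powers of $V$ are semisimple. Each $W_l$ is a composition
factor of $\NA(V)$, hence a direct summand of a tensor power of $V$. So all
tensor products of the $W_l$ are semisimple, and so is $\ot_l\NA(W_l)$.
Semisimple connected objects with equal characters are isomorphic.
\end{proof}

Any decomposition \eqref{eq:dec} into Nichols algebras of irreducible graded
objects is a factorization, because $\NA(V)$ is connected. Hence
Cor.~\ref{co:dec} contains both parts of \cite[Thm.\,4.5]{HS10}.

\section{Reflections of Nichols algebras}\label{sec:refl}

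Let $\cM_\theta$ be the set of $\theta$-tuples of finite-dimensional
irreducible objects, each entry taken up to isomorphism. For
$N=(N_1,\dots,N_\theta)\in\cM_\theta$ let $V(N)=\oplus_jN_j$ with
$\deg N_j=\al_j$.

In this section we fix $N$ and $i\in\Ib$, and $j$ runs over
$\Ib\setminus\{i\}$. Put $R=\NA(V(N))$, $U=N_i$, and
\[
  e=\mu-\mu c:U\ot R\to R,\qquad f=(\pr_U\ot\id)\copr:R\to U\ot R .
\]
Thus $e(u\ot x)=(\ad_cu)(x)$. Let
\[
  Z_{j,m}=(\ad_cN_i)^m(N_j),\qquad Z_j=\oplus_{m\ge0}Z_{j,m},
\]
and $Z_{j,m}=0$ for $m<0$. Let $K=K_i(N)$ be the subalgebra of $R$ generated
by all $Z_j$. Note that
\begin{equation}\label{eq:Kdeg}
  K_{m\al_i}=0\quad(m>0),\qquad K_{\al_j+m\al_i}=Z_{j,m}.
\end{equation}

The first lemma collects well-known facts, see \cite[Sect.\,3]{AHS10}.

\begin{lemma}\label{le:K}
Let $\pi:R\to\NA(U)$ be the canonical projection.

(1) $K=\{x\in R\,|\,(\id\ot\pi)\copr(x)=x\ot1\}$, and
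$R\simeq K\ot\NA(U)$ as graded objects. Moreover $\copr(K)\subset R\ot K$,
$e(U\ot K)\subset K$ and $f(K)\subset U\ot K$.

(2) For $m\ge1$, $f$ maps $Z_{j,m}$ injectively into $U\ot Z_{j,m-1}$.

(3) On $U\ot R$ we have
\begin{equation}\label{eq:fe}
  fe=\id-c^2+(\id\ot e)(c_{U,U}\ot\id)(\id\ot f).
\end{equation}
\end{lemma}

\begin{proof}
(1) Let $\tilde K$ be the algebra of coinvariants for
$\rho=(\id\ot\pi)\copr$. Then $\tilde K\ot\NA(U)\simeq R$ by (F1), and
$\copr(\tilde K)\subset R\ot\tilde K$ by coassociativity. For $u\in U$ we have
$\rho(u)=u\ot1+1\ot u$, and the braided commutator of $1\ot u$ with $x\ot1$
vanishes for all $x$. Hence $\tilde K$ is stable under $e$. It contains the
$N_j$, so $K\subset\tilde K$. The rule
\begin{equation}\label{eq:eLeib}
  e(\id\ot\mu)=\mu(e\ot\id)+\mu(\id\ot e)(c_{U,R}\ot\id)
\end{equation}
shows that $K$ is stable under $e$, whence $UK\subset K+KU$. Thus
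$K\,\NA(U)$ is a left ideal containing $1$. So it equals $R$, and
$K=\tilde K$.

(2) By (1) and \eqref{eq:Kdeg}, $f$ agrees with $(\pr_{V(N)}\ot\id)\copr$ on
$Z_{j,m}$ for $m\ge1$. Now use (F3).

(3) Since $\copr$ is multiplicative and $U$ is primitive,
\begin{align*}
  f\mu&=\id+(\id\ot\mu)(c_{U,U}\ot\id)(\id\ot f)&&\text{on }U\ot R,\\
  f\mu&=c_{R,U}+(\id\ot\mu)(f\ot\id)&&\text{on }R\ot U.
\end{align*}
Compose the second line with $c_{U,R}$, use the naturality relation
$(f\ot\id)c_{U,R}=(\id\ot c_{U,R})(c_{U,U}\ot\id)(\id\ot f)$, and subtract
from the first line.
\end{proof}

We now transpose $e$ and $f$. Let $U'=U^*$, with $\ev$ and $\coev$ as in
(F2). For a morphism $g:U\ot X\to Y$ let
$\hat g=(\id\ot g)(\coev\ot\id):X\to U'\ot Y$. Naturality of the braiding
with respect to $\coev$ and $\ev$ gives
\begin{gather}
  \widehat{c_{U,X}}=(c_{U',X}^{-1}\ot\id)(\id_X\ot\coev),\label{eq:chat}\\
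  \omega_X:=(\ev\ot\id_X)(\id\ot c_{X,U'})
  =(\id_X\ot\ev)(c_{X,U}^{-1}\ot\id),\label{eq:omega}
\end{gather}
where $\omega_X:U\ot X\ot U'\to X$ is natural in $X$. Restrict $e$ and $f$ to
$K$ and define
\[
  e'=\omega_K(f\ot\id):K\ot U'\to K,\qquad
  f'=c_{U',K}\,\hat e:K\to K\ot U'.
\]
Then $e'(Z_{j,m}\ot U')\subset Z_{j,m-1}$ and
$f'(Z_{j,m})\subset Z_{j,m+1}\ot U'$. Since $\ev$ is nondegenerate, a
subobject stable under $e'$ and $f'$ is stable under $f$ and $e$.

\begin{lemma}\label{le:transp}
The morphism $f'$ is a skew derivation of $K$, and
\begin{equation}\label{eq:fe'}
  f'e'=\id-c^2+(e'\ot\id)(\id\ot c_{U',U'})(f'\ot\id)
  \quad\text{on }K\ot U'.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:eLeib} and \eqref{eq:chat},
\[
  \hat e\mu=(\id\ot\mu)\big(\hat e\ot\id
  +(c_{U',K}^{-1}\ot\id)(\id\ot\hat e)\big).
\]
Apply $c_{U',K}$ and use
$c_{U',K}(\id\ot\mu)=(\mu\ot\id)(\id\ot c_{U',K})(c_{U',K}\ot\id)$. The result
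is \eqref{eq:Leibniz} for $f'$.

For an endomorphism $g$ of $U\ot K$ put
\[
  g^\flat=(\id\ot\omega_K)(\hat g\ot\id):K\ot U'\to U'\ot K .
\]
Let $h$ be the last summand in \eqref{eq:fe}. We claim that
\[
  (fe)^\flat=(\id\ot e')(\hat e\ot\id),\quad
  \id^\flat=c_{K,U'},\quad
  (c^2)^\flat=c_{U',K}^{-1},\quad
  h^\flat=\hat e\,e'.
\]
The first equation holds by definition of $e'$. The second follows from the
first formula for $\omega_K$ and the zigzag identity. The third follows from
the second formula for $\omega_K$, \eqref{eq:chat} and the zigzag identity.
For the fourth, the second formula in \eqref{eq:omega} gives
$\omega_{U\ot K}(c_{U,U}\ot\id\ot\id)=\id\ot\omega_K$. Hence by naturality of
$\omega$,
\[
  \omega_K(h\ot\id)
  =e\,\omega_{U\ot K}(c_{U,U}\ot\id\ot\id)(\id\ot f\ot\id)=e(\id\ot e'),
\]
that is, $h^\flat=\hat e\,e'$. Applying $g\mapsto c_{U',K}\,g^\flat$ to
\eqref{eq:fe} we now get
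\[
  (e'\ot\id)(\id\ot c_{U',U'})(f'\ot\id)=c^2-\id+f'e'.\qedhere
\]
\end{proof}

Let $e',f'$ be morphisms satisfying \eqref{eq:fe'} on any object, let $P_0$ be
a subobject of $\ker f'$, and put $P_{k+1}=e'(P_k\ot U')$. Induction on $k$
shows that
\begin{equation}\label{eq:string}
  f'(P_{k+1})\subset P_k\ot U'\qquad\text{for all }k\ge0.
\end{equation}

\begin{defin}[\cite{AHS10}, \cite{HS10}]
The tuple $N$ is \emph{$i$-finite} if for each $j\ne i$ there is a largest
integer $m_j$ with $Z_{j,m_j}\ne0$. In this case put $a^N_{ij}=-m_j$,
$a^N_{ii}=2$, and $r_i(N)=(N'_1,\dots,N'_\theta)$, where $N'_i=N_i^*$ and
$N'_j=Z_{j,m_j}$. Let $s_i^N$ be the involution of $\ndZ^\theta$ with
$s_i^N(\al_l)=\al_l-a^N_{il}\al_i$ for all $l\in\Ib$.
\end{defin}

For the rest of the section let $N$ be $i$-finite and $N'=r_i(N)$.

\begin{lemma}\label{le:simple}
A nonzero graded subobject of $Z_j$ which is stable under $e'$ and $f'$ equals
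$Z_j$. The object $N'_j$ is irreducible, and
$e'(Z_{j,m}\ot U')=Z_{j,m-1}$ for $m\le m_j$.
\end{lemma}

\begin{proof}
Such a subobject is stable under $e$ and $f$. Its lowest component is killed
by $f$, so it lies in $N_j$ by Lemma~\ref{le:K}(2), and equals $N_j$ by
irreducibility. Stability under $e$ gives the first claim.

Let $0\ne P_0\subset N'_j$ be a subobject. Then $f'(P_0)=0$, and
$\oplus_kP_k$ is stable under $e'$ and $f'$ by \eqref{eq:string}. Hence
$P_k=Z_{j,m_j-k}$ for all $k\ge0$, which proves the other claims.
\end{proof}

Thus $N'\in\cM_\theta$. Let $T=\oplus_{j\ne i}N'_j\subset K$, so that
$V(N')=U'\oplus T$. By \eqref{eq:Kdeg}, $T$ is a sum of homogeneous components
of $K$. Let $\pr_T:K\to T$ be the graded projection.

\begin{lemma}\label{le:d}
The morphism $d=(\id\ot\pr_T)\copr$ is a skew derivation $K\to K\ot T$. It
vanishes on $Z_{j,m}$ for $m<m_j$, and $d(x)=1\ot x$ for $x\in T$.
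\end{lemma}

\begin{proof}
For $y\in K$ we have $(\pi\ot\pr_T)\copr(y)=1\ot\pr_T(y)$, because
$K_{\al_j+m\al_i}=0$ for $m>m_j$. By coassociativity, the left tensor factors
of $d(x)$, $x\in K$, are therefore coinvariant. Hence $d(K)\subset K\ot T$ by
Lemma~\ref{le:K}(1). Since $\pr_T$ vanishes on $\fie$ and on $(K^+)^2$, we
have $\pr_T\,\mu=\varepsilon\ot\pr_T+\pr_T\ot\varepsilon$ on $K\ot K$. As
$\copr$ is multiplicative, this gives \eqref{eq:Leibniz}. The values on $Z_j$
follow from the grading.
\end{proof}

\begin{theor}[cf.\ {\cite[Thm.\,3.12]{AHS10}}]\label{th:refl}
Let $N\in\cM_\theta$ be $i$-finite and $N'=r_i(N)$. Then $N'$ is $i$-finite,
$a^{N'}_{ij}=a^N_{ij}$ for all $j$, $r_i(N')=N$, and
\[
  K_i(N)_\gamma\simeq K_i(N')_{s_i^N(\gamma)}
  \qquad\text{for all }\gamma\in\ndZ^\theta .
\]
\end{theor}

\begin{proof}
In $\bar R=\NA(V(N'))$ we work from the right. Put
\begin{gather*}
  \bar e=\mu-\mu c:\bar R\ot U'\to\bar R,\quad
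  \bar f=(\id\ot\pr_{U'})\copr,\quad \bar d=(\id\ot\pr_T)\copr,\\
  \bar Z_{j,0}=N'_j,\qquad \bar Z_{j,k+1}=\bar e(\bar Z_{j,k}\ot U'),
\end{gather*}
and let $\bar K$ be the subalgebra generated by all $\bar Z_{j,k}$. We apply
Lemma~\ref{le:K} with left and right interchanged. Part (3) says that
$\bar e,\bar f$ satisfy \eqref{eq:fe'}. Part (1) gives
$\copr(\bar K)\subset\bar K\ot\bar R$, and since $\bar K_{k\al_i}=0$ for
$k>0$, we get $\bar d(\bar Z_{j,k})=0$ for $k>0$. For $x\in T$ we have
$\bar f(x)=0$ and $\bar d(x)=1\ot x$.

On the product algebra $K\times\bar R$ consider the skew derivation
\[
  D=(f'+d)\times(\bar f+\bar d):
  K\times\bar R\to(K\times\bar R)\ot V(N')
\]
and the subobjects
\[
  \Gamma_{j,0}=\{(x,x)\,|\,x\in N'_j\},\qquad
  \Gamma_{j,k+1}=(e'\times\bar e)(\Gamma_{j,k}\ot U').
\]
Then $D(x,x)=(1,1)\ot x$ on $\Gamma_{j,0}$. On $\Gamma_{j,k+1}$ the map
$d\times\bar d$ vanishes, and the pair $e'\times\bar e$, $f'\times\bar f$
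satisfies \eqref{eq:fe'}. So $D(\Gamma_{j,k+1})\subset\Gamma_{j,k}\ot U'$ by
\eqref{eq:string}. Hence the subalgebra $\Gamma$ generated by all
$\Gamma_{j,k}$ satisfies $D(\Gamma)\subset\Gamma\ot V(N')$.

Let $I=\{x\in\bar R\,|\,(0,x)\in\Gamma\}$. Then
$(\bar f+\bar d)(I)\subset I\ot V(N')$, and $I\subset\bar R^+$ since
$\Gamma\subset\fie(1,1)+K^+\times\bar R^+$. If $I\ne0$, take $0\ne x\in I$
whose top height is minimal. As $\bar f+\bar d$ lowers the height, it kills
$x$. Then $x\in\fie\cap\bar R^+=0$ by (F3), a contradiction. Thus $I=0$.

By Lemma~\ref{le:simple}, the two projections map $\Gamma_{j,k}$ onto
$Z_{j,m_j-k}$ and $\bar Z_{j,k}$. Consequently $\Gamma$ is the graph of a
surjective algebra morphism $\varphi:K\to\bar K$ with
\[
  \varphi(Z_{j,m_j-k})=\bar Z_{j,k}\qquad\text{for all }k\ge0 .
\]
Since $s_i^N(\al_j+(m_j-k)\al_i)=\al_j+k\al_i$, it maps $K_\gamma$ onto
$\bar K_{s_i^N(\gamma)}$. The graph of $\varphi|_{Z_j}$ is
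$\oplus_k\Gamma_{j,k}$. So the kernel of $\varphi|_{Z_j}$ is graded and stable
under $e'$ and $f'$. It does not contain $N'_j$, hence it is zero by
Lemma~\ref{le:simple}. In particular $\bar Z_{j,m_j}\simeq N_j$ and
$\bar Z_{j,m_j+1}=0$.

It remains to return to the left. The antipode $S$ of $\bar R$ satisfies
$S\mu=\mu c(S\ot S)$ and is $-\id$ on $V(N')$. So it is surjective, hence
bijective, on each homogeneous component. Moreover,
$S(\mu-\mu c)=\bar e\,c\,(S\ot S)$ on $U'\ot\bar R$. Therefore $S$ maps
$(\ad_cN'_i)^k(N'_j)$ isomorphically onto $\bar Z_{j,k}$, and $K_i(N')$ onto
$\bar K$. Together with $U^{**}\simeq U$ this proves the first three claims,
and it yields epimorphisms $K_i(N)_\gamma\to K_i(N')_{s_i^N(\gamma)}$.
Exchanging $N$ and $N'$ gives epimorphisms in the other direction. As the
components are finite-dimensional, all of them are isomorphisms.
\end{proof}

\section{Root systems for Nichols algebras}\label{sec:roots}

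We recall the axioms from \cite{HY08} in the form of \cite{CH09}. A
\emph{Cartan scheme} consists of a nonempty set $\cM$, involutions $r_i$ of
$\cM$ for $i\in\Ib$, and generalized Cartan matrices $(a^N_{ij})$ for
$N\in\cM$, such that $a^N_{ij}=a^{r_i(N)}_{ij}$ for all $i,j,N$. The
reflections $s_i^N$, viewed as arrows $N\to r_i(N)$, generate its \emph{Weyl
groupoid}. Subsets $\rsys(N)\subset\ndZ^\theta$, $N\in\cM$, form a \emph{root
system} of this type if for all $N$ and $i$,
\begin{itemize}
\item[(R1)] $\rsys(N)=\rsys_+(N)\cup-\rsys_+(N)$, where
  $\rsys_+(N)=\rsys(N)\cap\ndN_0^\theta$;
\item[(R2)] $\rsys(N)\cap\ndZ\al_i=\{\pm\al_i\}$;
\item[(R3)] $s_i^N(\rsys(N))=\rsys(r_i(N))$;
\item[(R4)] $(r_ir_j)^m(N)=N$ whenever $j\ne i$ and
  $m=|\rsys(N)\cap(\ndN_0\al_i+\ndN_0\al_j)|$ is finite.
\end{itemize}

\begin{defin}
Let $N\in\cM_\theta$ and let $C$ be finite-dimensional and irreducible. For
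$0\ne\gamma\in\ndN_0^\theta$ let $\mult_N(C,\gamma)$ be the exponent of
$b(C,\gamma)$ in $\ch\NA(V(N))$, and put
$\mult_N(C^*,-\gamma)=\mult_N(C,\gamma)$. In all other degrees let $\mult_N$
be zero. The set of \emph{roots} of $N$ is
\[
  \rsys(N)=\{\gamma\,|\,\mult_N(C,\gamma)\ne0\text{ for some }C\}.
\]
\end{defin}

So $\rsys(N)=\{\pm\deg W_l\,|\,l\in L\}$ for the factorization
$(W_l)_{l\in L}$ of $\NA(V(N))$. In the split case this is the set of roots
defined in \cite[Def.\,6.1]{HS10}.

\begin{propo}\label{pr:mult}
Let $N\in\cM_\theta$ and $i\in\Ib$.

(1) The factorization of $\NA(V(N))$ has exactly one member $W_{l(i)}$ with
degree in $\ndN\al_i$. It is $N_i$, in degree $\al_i$. Moreover,
\begin{equation}\label{eq:chK}
  \ch K_i(N)=\prod_{l\ne l(i)}\ch\NA(W_l).
\end{equation}

(2) If $N$ is $i$-finite, then
$\mult_{r_i(N)}(C,s_i^N(\gamma))=\mult_N(C,\gamma)$ for all $C,\gamma$. If in
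addition the factorization for $N$ is split, then so is the one for $r_i(N)$.
\end{propo}

\begin{proof}
(1) Setting $t_j=0$ for all $j\ne i$ turns $\ch\NA(V(N))$ into
$b(N_i,\al_i)$. So the first claims follow from Lemma~\ref{le:exp}, and
\eqref{eq:chK} follows from Lemma~\ref{le:K}(1).

(2) Let $N'=r_i(N)$. For $l\ne l(i)$ let $W'_l$ be $W_l$ placed in degree
$s_i^N(\deg W_l)$. By \eqref{eq:chK} and Thm.~\ref{th:refl},
$\ot_{l\ne l(i)}\NA(W'_l)$ and $K_i(N')$ have the same composition factors in
each degree. In particular $\deg W'_l\in\ndN_0^\theta$. By
Lemma~\ref{le:K}(1), the $W'_l$ together with $N_i^*$ in degree $\al_i$ form
the factorization of $\NA(V(N'))$. This gives the formula, since $s_i^N$ takes
the pairs $(N_i,\al_i)$, $(N_i^*,-\al_i)$ for $N$ to the pairs $(N_i,-\al_i)$,
$(N_i^*,\al_i)$ for $N'$.

In the split case $K_i(N)\ot\NA(N_i)\simeq X\ot\NA(N_i)$, where
$X=\ot_{l\ne l(i)}\NA(W_l)$. Form characters with coefficients in the ring of
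finite-dimensional objects modulo direct sums. The character of $\NA(N_i)$ has
constant term $1$ and can be cancelled. By Krull-Remak-Schmidt,
$K_i(N)\simeq X$. Now Thm.~\ref{th:refl} and Lemma~\ref{le:K}(1) give
$\NA(V(N'))\simeq\big(\ot_{l\ne l(i)}\NA(W'_l)\big)\ot\NA(N_i^*)$.
\end{proof}

We say that $M\in\cM_\theta$ \emph{admits all reflections} if every tuple
obtained from $M$ by finitely many of the $r_i$, including $M$, is $i$-finite
for all $i$. The set of these tuples is denoted by $\cM_\theta(M)$.

\begin{theor}\label{th:main}
Assume that $M\in\cM_\theta$ admits all reflections. Then $\cM_\theta(M)$,
with the maps $r_i$ and the matrices $(a^N_{ij})$, is a Cartan scheme, and the
sets $\rsys(N)$, $N\in\cM_\theta(M)$, form a root system of this type.

If the factorization of $\NA(V(M))$ is split, for instance if all tensor
powers of $V(M)$ are semisimple, then the factorization of $\NA(V(N))$ is
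split for all $N\in\cM_\theta(M)$.
\end{theor}

\begin{proof}
Let $i\ne j$. On $N_i\ot N_j$, Eq.~\eqref{eq:fe} reads $fe=\id-c^2$. By
Lemma~\ref{le:K}(2), $a^N_{ij}=0$ if and only if
$c_{N_j,N_i}c_{N_i,N_j}=\id$. This condition is symmetric in $i$ and $j$, so
$(a^N_{ij})$ is a generalized Cartan matrix. By Thm.~\ref{th:refl} we have a
Cartan scheme. Axiom (R1) holds by definition. Axioms (R2), (R3) and the last
claim follow from Prop.~\ref{pr:mult} and Cor.~\ref{co:dec}.

For (R4) we use the rank two argument of \cite[Lemma\,5]{HY08} and
\cite{HS10} in a geometric form. Let $i_k=i$ for even $k$ and $i_k=j$ for odd
$k$. Put $N^0=N$, $w_0=\id$, and
\[
  N^k=r_{i_k}(N^{k-1}),\qquad w_k=w_{k-1}s_{i_k}^{N^{k-1}}\qquad(k\ge1).
\]
Then $\mult_{N^k}(C,\gamma)=\mult_N(C,w_k(\gamma))$ by
Prop.~\ref{pr:mult}(2). The map $w_k$ preserves the plane
$\Pi=\mathbb R\al_i+\mathbb R\al_j$, has determinant $(-1)^k$ on it, and is
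the identity modulo $\Pi$. Let $\beta_{-1}=-\al_i$ and
$\beta_k=w_k(\al_{i_{k+1}})$ for $k\ge0$. Then $w_k$ maps the pair
$(-\al_{i_k},\al_{i_{k+1}})$ to $(\beta_{k-1},\beta_k)$. Hence all pairs
$(\beta_{k-1},\beta_k)$ are bases of $\Pi$ with the same orientation. By (R1)
and (R2) for $N^k$, the closed cone spanned by $\beta_{k-1},\beta_k$ contains
no other root of $N$. So the $\beta_k$ run through the $2m$ roots of $N$ in
$\Pi$ in cyclic order. Thus $\beta_{k+2m}=\beta_k$, and $w=w_{2m}$ fixes
$\al_i$ and $\al_j$.

For $l\ne i,j$ write $w(\al_l)=\al_l+\delta$ with $\delta\in\Pi$. Then
$w^{-1}(\al_l)=\al_l-\delta$. Both vectors are roots, of $N$ and $N^{2m}$
respectively, so $\delta=0$ by (R1). Hence $w=\id$ and
$\mult_{N^{2m}}=\mult_N$. By Prop.~\ref{pr:mult}(1), a tuple is determined by
its multiplicities in the degrees $\al_1,\dots,\al_\theta$. Therefore
$(r_ir_j)^m(N)=N^{2m}=N$.
\end{proof}

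\section{Finite Weyl groupoids}

As an application we recover the description of the finite case in
\cite[Thm.\,7.2]{HS10}. That it needs no semisimplicity assumption is known
from \cite{HS13a}. The longest element argument is the usual one, see
\cite{CH09}.

\begin{corol}
Assume that $M\in\cM_\theta$ admits all reflections and that its Weyl groupoid
has finitely many morphisms. Then $\rsys_+(M)$ is finite. Each positive root
has the form $w(\al_i)$ for some morphism $w:N\to M$, and it is the degree of
exactly one member of the factorization of $\NA(V(M))$, which is isomorphic to
$N_i$. For $i\ne j$ and $m\ge0$, the object $(\ad_cM_i)^m(M_j)$ is zero or
irreducible.
\end{corol}

\begin{proof}
For a morphism $v:M\to P$ let $I(v)$ be the set of positive roots which $v$
makes negative. By (R1)--(R3), $s_i^P$ changes the sign of no root except
$\pm\al_i$. So $I(s_i^Pv)$ and $I(v)$ differ exactly by the positive one of
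$\pm v^{-1}(\al_i)$. By induction, each $I(v)$ is finite and consists of roots
of the form $w(\al_i)$. Choose $v$ with $|I(v)|$ maximal. Then $v^{-1}(\al_i)$
is negative for all $i$, and hence $I(v)=\rsys_+(M)$. The claim on the
factorization now follows from Prop.~\ref{pr:mult}.

Finally, $\al_j+m\al_i$ is not a sum of two elements of
$\ndN_0^\theta\setminus\ndN_0\al_i$. Thus \eqref{eq:Kdeg} and \eqref{eq:chK}
give $[(\ad_cM_i)^m(M_j)]=\sum_C\mult_M(C,\al_j+m\al_i)[C]$, and these
multiplicities add up to at most one.
\end{proof}

\begin{thebibliography}{EGNO15}

\bibitem[AHS10]{AHS10}
N.~Andruskiewitsch, I.~Heckenberger, and H.-J. Schneider, \emph{The Nichols
algebra of a semisimple Yetter-Drinfeld module}, Amer. J. Math. \textbf{132}
(2010), 1493--1547.

\bibitem[AS02]{AS02}
N.~Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf algebras}, New
directions in Hopf algebras, MSRI Publ., vol.~43, Cambridge Univ. Press, 2002,
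pp.~1--68.

\bibitem[Bau24]{Bau24}
P.~Baumann, \emph{On Mirkovi\'c-Vilonen polytopes}, arXiv:2401.10340.

\bibitem[BLS15]{BLS15}
A.~Barvels, S.~Lentner, and C.~Schweigert, \emph{Partially dualized Hopf
algebras have equivalent Yetter-Drinfel'd modules}, J. Algebra \textbf{430}
(2015), 303--342.

\bibitem[CH09]{CH09}
M.~Cuntz and I.~Heckenberger, \emph{Weyl groupoids with at most three
objects}, J. Pure Appl. Algebra \textbf{213} (2009), 1112--1128.

\bibitem[EGNO15]{EGNO15}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories},
Math. Surveys Monogr., vol. 205, Amer. Math. Soc., 2015.

\bibitem[GH07]{GH07}
M.~Gra\~na and I.~Heckenberger, \emph{On a factorization of graded Hopf
algebras using Lyndon words}, J. Algebra \textbf{314} (2007), 324--343.

\bibitem[Hec06]{Hec06}
I.~Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal
type}, Invent. Math. \textbf{164} (2006), 175--188.

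\bibitem[HS10]{HS10}
I.~Heckenberger and H.-J. Schneider, \emph{Root systems and Weyl groupoids for
Nichols algebras}, Proc. Lond. Math. Soc. \textbf{101} (2010), 623--654.
Numbering as in arXiv:0807.0691.

\bibitem[HS13a]{HS13a}
I.~Heckenberger and H.-J. Schneider, \emph{Right coideal subalgebras of
Nichols algebras and the Duflo order on the Weyl groupoid}, Israel J. Math.
\textbf{197} (2013), 139--187.

\bibitem[HS13b]{HS13b}
I.~Heckenberger and H.-J. Schneider, \emph{Yetter-Drinfeld modules over
bosonizations of dually paired Hopf algebras}, Adv. Math. \textbf{244} (2013),
354--394.

\bibitem[HS20]{HS20}
I.~Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root systems},
Math. Surveys Monogr., vol. 247, Amer. Math. Soc., 2020.

\bibitem[HY08]{HY08}
I.~Heckenberger and H.~Yamane, \emph{A generalization of Coxeter groups, root
systems, and Matsumoto's theorem}, Math. Z. \textbf{259} (2008), 255--276.

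\bibitem[Kac90]{Kac90}
V.~G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ.
Press, 1990.

\bibitem[Kha99]{Kha99}
V.~Kharchenko, \emph{A quantum analog of the Poincar\'e-Birkhoff-Witt
theorem}, Algebra and Logic \textbf{38} (1999), 259--276.

\bibitem[Li26]{Li26}
B.~Li, \emph{Reflections of Nichols algebras in braided monoidal categories},
arXiv:2611.08900.

\bibitem[Lus93]{Lus93}
G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Neg15]{Neg15}
A.~Negu\c t, \emph{Quantum algebras and cyclic quiver varieties},
arXiv:1504.06525.

\bibitem[Tak99]{Tak99}
M.~Takeuchi, \emph{Finite Hopf algebras in braided tensor categories}, J. Pure
Appl. Algebra \textbf{138} (1999), 59--82.

\end{thebibliography}

\end{document}
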